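\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\title[The electron density at the nuclei]{A Short Proof of the
  Regularity of the Electron Density of Molecules at the Nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Fournais, M.~and T.~Hoffmann-Ostenhof and S\o rensen proved that the
one-electron density of a molecular eigenfunction is the product of an
explicit cusp factor and a function $\mu\in C^{1,1}(\R^3)$. They also
showed that this is sharp, and that $\mu$ is $C^{2,\alpha}$ up to one
homogeneous term per nucleus. We give a short proof of their theorem.
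After the nuclear cusps of a single electron are removed, the
eigenfunction is treated as an $L^2$-valued function of the position of
that electron. Hardy's inequality then controls all remaining Coulomb
singularities at once. No pointwise estimate on the eigenfunction and no
decay assumption is needed, and the coefficients of the homogeneous
terms come out explicitly.
\end{abstract}

\maketitle

\section{Introduction and statement of the result}

Let $K$ nuclei with charges $Z_1,\dots,Z_K>0$ be clamped at distinct
points $R_1,\dots,R_K\in\R^3$. The Hamiltonian of $N$ electrons in their
field is $H=-\Delta+V$, where
\begin{equation}\label{V}
  V(x_1,\dots,x_N)=-\sum_{j=1}^N\sum_{k=1}^K\frac{Z_k}{|x_j-R_k|}
  +\sum_{1\le i<j\le N}\frac{1}{|x_i-x_j|},
\end{equation}
$x_j\in\R^3$, and $\Delta$ is the Laplacian on $\R^{3N}$. By a theorem
of Kato \cite{Kato51}, $H$ is selfadjoint on $W^{2,2}(\R^{3N})$. An
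eigenfunction is thus a solution of
\begin{equation}\label{Hpsi}
  H\psi=E\psi,\qquad \psi\in W^{2,2}(\R^{3N}),\quad E\in\R.
\end{equation}
No permutation symmetry of $\psi$ is assumed. Its one-electron density
is $\rho=\sum_{j=1}^N\rho_j$, with
\begin{equation}\label{rho}
  \rho_j(x)=\int_{\R^{3N-3}}
  |\psi(x_1,\dots,x_{j-1},x,x_{j+1},\dots,x_N)|^2\prod_{i\ne j}dx_i .
\end{equation}

Away from the nuclei $\rho$ is real analytic \cite{Ark}; Jecko
\cite{Jecko} later found a shorter proof of this. At a nucleus $\rho$
has in general a cusp, which reflects the cusp of $\psi$ described by
Kato \cite{Kato57}. For atoms, the second and third derivatives of the
spherical average of $\rho$ at the nucleus were studied in \cite{AHP}
and \cite{third}, and optimal bounds on the growth of all derivatives of
$\rho$ near the nucleus were obtained in \cite{FS}. The structure of
$\rho$ itself, up to second order, was determined by Fournais, M.~and
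T.~Hoffmann-Ostenhof and S\o rensen in \cite[Theorem~1.1]{FHHS}. Our
purpose is to give a simpler proof of that theorem. The only earlier
proof known to us is the original one.

H\"older spaces are understood in the local sense, as in \cite{FHHS}.
Thus, for $0<\alpha\le1$, $C^{n,\alpha}(\Omega)$ consists of the $C^n$
functions whose derivatives of order $n$ are H\"older continuous with
exponent $\alpha$ on compact subsets of $\Omega$, and
$C^\alpha=C^{0,\alpha}$. A function with a continuous representative is
identified with that representative (see also Remark~\ref{rem:every}).
We put
\[
  \omega_k(x)=\frac{x-R_k}{|x-R_k|}.
\]

\begin{thm}\label{thm:main}
Let $\rho$ be the density of a solution $\psi$ of \eqref{Hpsi}, and
write
\begin{equation}\label{F}
  \rho=e^{\F}\mu,\qquad \F(x)=-\sum_{k=1}^KZ_k|x-R_k|.
\end{equation}
Then $\mu\in C^{1,1}(\R^3)$. More precisely,
\begin{equation}\label{munu}
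  \mu(x)=\nu(x)+\sum_{k=1}^K|x-R_k|^2\,C_k\cdot\omega_k(x),
\end{equation}
where $\nu\in C^{2,\alpha}(\R^3)$ for all $\alpha\in(0,1)$, and the
vectors $C_k\in\R^3$ are
\begin{equation}\label{Ck}
  C_k=\frac{Z_k}{4}\Big(\nabla\mu(R_k)
  -\mu(R_k)\sum_{\ell\ne k}Z_\ell\,\omega_\ell(R_k)\Big).
\end{equation}

The result is optimal: one cannot choose $\widetilde\F:\R^3\to\R$ in
terms of the nuclear charges and positions alone so that
$e^{-\widetilde\F}\rho\in C^2(\R^3)$ for all $N$ and all eigenfunctions.
\end{thm}

\begin{remark}
This is \cite[Theorem~1.1]{FHHS} with two additions. The standing
assumption of \cite{FHHS} that $\psi$ decays exponentially has been
dropped, and the formula \eqref{Ck} has been included. As in
\cite{FHHS}, the regularity statements hold for each $\rho_j$.
\end{remark}

\begin{remark}\label{rem:atom}
For an atom ($K=1$, $R_1=0$, $Z_1=Z$) and $x=r\omega$ with $r=|x|$, the
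formulas \eqref{munu} and \eqref{Ck} become
\begin{equation}\label{atom}
  \mu(x)=\nu(x)+\frac Z4\,r^2\,\omega\cdot\nabla\mu(0).
\end{equation}
On the line through $0$ in the direction of $\nabla\mu(0)$, the last
term is a multiple of $t|t|$. Hence $\mu\notin C^2(\R^3)$ if
$\nabla\mu(0)\ne0$, while $\mu=\nu$ if $\nabla\mu(0)=0$.
\end{remark}

\begin{proof}[Proof of the optimality]
We use \eqref{atom}, which is proved in Section~\ref{sec:proofs}, and
the example of \cite{FHHS}. Take $N=K=1$, $R_1=0$, any $Z>0$, and a unit
vector $n\in\R^3$. The operator $-\Delta-Z/r$ has the eigenfunctions
\[
  \psi_0=e^{-Zr/2},\qquad
  \psi=\big(1-\tfrac Z4r+n\cdot x\big)e^{-Zr/4},
\]
with eigenvalues $-Z^2/4$ and $-Z^2/16$. If $e^{-\widetilde\F}\psi^2$
and the positive function $e^{-\widetilde\F}\psi_0^2$ were both $C^2$,
so would be their quotient $\mu=e^{Zr}\psi^2$. However,
$\mu=1+2n\cdot x+O(r^2)$, so $\nabla\mu(0)\ne0$. This contradicts
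Remark~\ref{rem:atom}.
\end{proof}

\begin{remark}
For atoms, \eqref{atom} also gives the non-isotropic cusp conditions of
\cite{FHHS}. They take the form
\begin{align*}
  \partial_r\rho(r\omega)\big|_{r=0}
  &=-Z\rho(0)+\omega\cdot\nabla\mu(0),\\
  \partial_r^2\rho(r\omega)\big|_{r=0}
  &=Z^2\rho(0)-\tfrac32Z\,\omega\cdot\nabla\mu(0)
    +\omega\cdot D^2\nu(0)\,\omega .
\end{align*}
If $\rho$ is even, then $\nabla\mu(0)=0$, and we recover the result of
\cite{FHHS} that $\mu\in C^{2,\alpha}(\R^3)$ when $|\psi|$ is even.
\end{remark}

Let us compare the two proofs. The one in \cite{FHHS}, written out for
atoms, starts from an equation for $\rho$. This equation contains the
integral of $|\nabla\psi|^2$ over $N-1$ electrons, which is in general
discontinuous at the nucleus. To isolate the discontinuity, a factor
containing the cusps of all pairs of particles is split off from $\psi$.
This produces six integrals, three of which are decomposed further. The
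pieces, and the potential terms, are then estimated with the help of the
decay of $\psi$ and of pointwise and integral estimates from \cite{AHP}.

We instead remove the nuclear cusps of one electron \emph{before}
integrating, and we never estimate $\psi$ pointwise. In the $L^2$-norm
over the other electrons, the rest of the potential behaves like a
first-order term with bounded coefficients. A single estimate on the
heat kernel then shows that the gradient of the modified eigenfunction
is H\"older continuous in this norm (Lemma~\ref{lem:key}). The kinetic
term is now the squared norm of that gradient, so it has no
discontinuity to extract.

Several ingredients come from earlier work. The factor $e^{\F}$, the use
of an integrated Schr\"odinger equation, and the final subtraction of an
explicit solution of Poisson's equation are taken from \cite{AHP,FHHS}.
The function $e^{Z|x_1|/2}\psi$ is used in \cite{third}, where it is
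combined with the pointwise estimates of \cite{CMP}. Jecko \cite{Jecko}
regards $\psi$ as an $L^2$-valued function of one electron and bounds
the potential by Hardy's inequality, following the Born--Oppenheimer
literature \cite{Hunziker,KMSW}. His argument rests on a change of
variables that requires this electron to stay away from the nuclei, and
we do not use it. Finally, Lemma~\ref{lem:key} is a mixed-norm version
of the classical $C^{1,\alpha}$ bootstrap for elliptic equations; see
\cite[Proposition~2.1]{FSob} for the scalar version.

\section{Proofs}\label{sec:proofs}

Besides the inequalities of Minkowski and Young we use two textbook
facts. One is Hardy's inequality \cite[Section~X.2]{RS},
\begin{equation}\label{hardy}
  \int_{\R^3}\frac{|v(z)|^2}{|z-a|^2}\,dz\le4\int_{\R^3}|\nabla v(z)|^2\,dz,
  \qquad v\in W^{1,2}(\R^3),\ a\in\R^3.
\end{equation}
The other is the regularity theorem for Poisson's equation
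(\cite[Theorem~10.3]{LL} together with Weyl's lemma): for
$\nu\in L^1_{\rm loc}(\R^3)$ and $0<\alpha<1$, with $\Delta\nu$ taken in
the sense of distributions,
\begin{equation}\label{schauder}
  \Delta\nu\in C^\alpha(\R^3)\quad\Longrightarrow\quad
  \nu\in C^{2,\alpha}(\R^3).
\end{equation}

We write $x=x_1$ and $y=(x_2,\dots,x_N)$. The norm and the inner product
of $\cH=L^2(\R^{3N-3})$ are denoted by $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$; for $N=1$, $\cH$ is the field of scalars.
For a function $u$ on $\R^{3N}$, $u(x)$ stands for $u(x,\cdot)$. Without
a subscript, $\nabla$ and $\Delta$ act on all the variables of a
function. Throughout, $\alpha\in(0,1)$ is arbitrary, and $c$ denotes
constants that do not depend on the points $x,x'$ or on the parameter
$t$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Equation \eqref{Hpsi} is preserved by taking real and imaginary parts
and by permuting the electrons, and the assertions still to be proved
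are additive in $\rho$. We may therefore take $\psi$ real and replace
$\rho$ by $\rho_1$. Then
\[
  \mu(x)=\|\varphi(x)\|^2,\qquad\text{where}\quad
  \varphi(x,y)=e^{-\F(x)/2}\psi(x,y).
\]

\smallskip\noindent\emph{Step 1: The equation for $\varphi$.}
The gradient $\nabla\F=-\sum_kZ_k\omega_k$ is bounded, and the second
derivatives of $\F$ are bounded by $c\sum_k|x-R_k|^{-1}$. So the product
rule and \eqref{hardy}, applied in the variable $x$, give
\begin{equation}\label{W22}
  \chi(x)\varphi(x,y)\in W^{2,2}(\R^{3N})
  \quad\text{for all }\chi\in C_c^\infty(\R^3).
\end{equation}
Since $\frac12\Delta\F=-\sum_kZ_k|x-R_k|^{-1}$, we have
$V-E=\frac12\Delta\F(x)+U_x(y)$ with
\[
  U_x(y)=\sum_{j=2}^N\Big(\frac1{|x_j-x|}
  -\sum_{k=1}^K\frac{Z_k}{|x_j-R_k|}\Big)
  +\sum_{2\le i<j\le N}\frac1{|x_j-x_i|}-E .
\]
Inserting $\psi=e^{\F/2}\varphi$ into $\Delta\psi=(V-E)\psi$, we find
\begin{equation}\label{eq:phi}
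  \Delta\varphi+\nabla\F\cdot\nabla_x\varphi
  +\tfrac14|\nabla\F|^2\varphi=U_x\varphi .
\end{equation}
Each Coulomb term in $U_x$ is a multiple of $|x_j-a|^{-1}$, where
$j\ge2$ and $a$ does not depend on $x_j$. By \eqref{hardy} in the
variable $x_j$,
\begin{equation}\label{U1}
  \|U_xv\|\le c\,\big(\|v\|+\|\nabla_yv\|\big)
  \quad\text{for }x\in\R^3,\ v\in W^{1,2}(\R^{3N-3}).
\end{equation}
Consequently, \eqref{eq:phi} implies
\begin{equation}\label{diffineq}
  \|\Delta\varphi(x)\|\le c\,\big(\|\varphi(x)\|+\|\nabla\varphi(x)\|\big)
  \quad\text{for almost all }x\in\R^3.
\end{equation}

\begin{lemma}\label{lem:key}
Let $\varphi$ be any function on $\R^{3N}$ satisfying \eqref{W22} and
\eqref{diffineq}, and let $\beta\in\mathbb N_0^{3N}$ with
$|\beta|\le1$. Then the map $x\mapsto\partial^\beta\varphi(x)$ has a
representative in $C^\alpha(\R^3;\cH)$ for all $\alpha\in(0,1)$.
\end{lemma}

We postpone the proof of the lemma and first deduce the theorem. Note
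that, by the lemma and the completeness of $W^{1,2}(\R^{3N-3})$, the map
$x\mapsto\varphi(x)$ is $C^\alpha$ with values in $W^{1,2}(\R^{3N-3})$.

\smallskip\noindent\emph{Step 2: The equation for $\mu$.}
By \eqref{W22}, $(\chi\varphi)^2\in W^{2,1}(\R^{3N})$ for every
$\chi\in C_c^\infty(\R^3)$. Hence the weak derivatives of
$\mu=\int\varphi^2\,dy$ up to order two may be taken under the integral
sign, and $\int\Delta_y(\varphi^2)\,dy=0$. This gives
\[
  \nabla\mu=2\langle\varphi,\nabla_x\varphi\rangle,\qquad
  \Delta\mu=2\|\nabla\varphi\|^2+2\langle\varphi,\Delta\varphi\rangle .
\]
The first identity and Lemma~\ref{lem:key} show that
$\mu\in C^{1,\alpha}(\R^3)$. The second identity and \eqref{eq:phi}
yield
\begin{equation}\label{eq:mu}
  \Delta\mu+\nabla\F\cdot\nabla\mu+\tfrac12|\nabla\F|^2\mu=g,
\end{equation}
where
\[
  g(x)=2\|\nabla\varphi(x)\|^2+2\langle\varphi(x),U_x\varphi(x)\rangle .
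\]

We claim that $g\in C^\alpha(\R^3)$. For the first term this is
immediate from Lemma~\ref{lem:key}. For the second, let $x,x'$ lie in a
bounded set, put $v=\varphi(x)$ and $w=\varphi(x')$, and write
\[
  \langle v,U_xv\rangle-\langle w,U_{x'}w\rangle
  =\langle v-w,U_x(v+w)\rangle+\langle w,(U_x-U_{x'})w\rangle .
\]
By \eqref{U1} and Lemma~\ref{lem:key}, the first term on the right is
bounded in modulus by $c|x-x'|^\alpha$. By the Cauchy--Schwarz
inequality and \eqref{hardy}, the second is bounded in modulus by
\[
  \sum_{j=2}^N\int\frac{|x-x'|\;w^2}{|x_j-x|\,|x_j-x'|}\,dy
  \le4|x-x'|\,\|\nabla_yw\|^2\le c|x-x'| .
\]
This proves the claim.

\smallskip\noindent\emph{Step 3: The singular terms.}
On $\Omega_k=\R^3\setminus\{R_\ell:\ell\ne k\}$ the vector field
$B_k=\sum_{\ell\ne k}Z_\ell\,\omega_\ell$ is smooth, and
$\nabla\F=-Z_k\omega_k-B_k$. On this set, \eqref{eq:mu} therefore reads
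$\Delta\mu=\omega_k\cdot A_k+g_k$, where
\[
  A_k=Z_k(\nabla\mu-\mu B_k),\qquad
  g_k=g+B_k\cdot\nabla\mu-\tfrac12\big(Z_k^2+|B_k|^2\big)\mu .
\]
By Step~2, $A_k$ and $g_k$ belong to $C^\alpha(\Omega_k)$. Let
$C_k=\frac14A_k(R_k)$, which is \eqref{Ck}, and let
$u_k(x)=|x-R_k|^2\,C_k\cdot\omega_k(x)$. The gradient
\[
  \nabla u_k=\big(C_k\cdot(x-R_k)\big)\,\omega_k+|x-R_k|\,C_k
\]
is Lipschitz continuous by Lemma~\ref{lem:omega} in the appendix. So
$u_k\in C^{1,1}(\R^3)$, and taking the divergence gives
\[
  \Delta u_k=4\,C_k\cdot\omega_k=\omega_k\cdot A_k(R_k).
\]
Thus $\nu=\mu-\sum_ku_k$ satisfies, on $\Omega_k$,
\[
  \Delta\nu=\omega_k\cdot\big(A_k-A_k(R_k)\big)+g_k
  -4\sum_{\ell\ne k}C_\ell\cdot\omega_\ell .
\]
The right side is in $C^\alpha(\Omega_k)$, again by
Lemma~\ref{lem:omega}. The open sets $\Omega_k$ cover $\R^3$, so
$\nu\in C^{2,\alpha}(\R^3)$ by \eqref{schauder}. This proves
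\eqref{munu}, and with it $\mu\in C^{1,1}(\R^3)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
For $f\in L^2(\R^{3N})$, let $[f]_p$ be the norm of the function
$x\mapsto\|f(x)\|$ in $L^p(\R^3)$. Let
\[
  G_t(x,y)=(4\pi t)^{-3N/2}e^{-(|x|^2+|y|^2)/4t},\qquad t>0,
\]
be the heat kernel. Any derivative $\partial^\gamma G_t$ is a product
$a_t(x)b_t(y)$. Minkowski's inequality and Young's inequality in $y$
give, for every $x$,
\[
  \|(\partial^\gamma G_t*f)(x)\|
  \le\|b_t\|_{L^1}\int_{\R^3}|a_t(x-z)|\,\|f(z)\|\,dz .
\]
Let $2\le p\le q\le\infty$ and $\frac1s=1-\frac1p+\frac1q$. We apply
Young's inequality in $x$ and compute $\|a_t\|_{L^s}\|b_t\|_{L^1}$ by
scaling. The result is
\begin{equation}\label{heat}
  [\partial^\gamma G_t*f]_q
  \le c\,t^{-\frac{|\gamma|}2-\frac32(\frac1p-\frac1q)}\,[f]_p ,
\end{equation}
and for $q=\infty$ this bound holds at every point $x$.

Now put $m(x)=\|\varphi(x)\|+\|\nabla\varphi(x)\|$, so that
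$m\in L^2_{\rm loc}(\R^3)$ by \eqref{W22}. For
$\chi\in C_c^\infty(\R^3)$ let
\[
  f=(1-\Delta)(\chi\varphi)
  =\chi\,(\varphi-\Delta\varphi)-2\nabla\chi\cdot\nabla_x\varphi
   -(\Delta\chi)\varphi .
\]
By \eqref{diffineq}, $\|f(x)\|\le c\,m(x)$ almost everywhere, and
$f(x)=0$ outside the support of $\chi$. So $[f]_p<\infty$ whenever
$m\in L^p_{\rm loc}$. Since
$(1-\Delta)^{-1}=\int_0^\infty e^{-t}e^{t\Delta}\,dt$,
\begin{equation}\label{resolvent}
  \partial^\beta(\chi\varphi)
  =\int_0^\infty e^{-t}\,\partial^\beta G_t*f\,dt,\qquad|\beta|\le1 .
\end{equation}
By \eqref{heat} with $p=q=2$, this integral converges absolutely in
$L^2(\R^{3N})$, and hence in $\cH$ for almost every $x$.

If $\frac1p-\frac1q=\frac14$ and $|\gamma|\le1$, the power of $t$ in
\eqref{heat} is $t^{-3/8}$ or $t^{-7/8}$, and both are integrable
against $e^{-t}\,dt$. Then \eqref{resolvent} gives
$[\partial^\beta(\chi\varphi)]_q\le c\,[f]_p$. As $\chi$ is arbitrary,
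we obtain
\[
  m\in L^2_{\rm loc}\quad\Longrightarrow\quad
  m\in L^4_{\rm loc}\quad\Longrightarrow\quad
  m\in L^\infty_{\rm loc}.
\]

Hence $[f]_\infty<\infty$. We apply \eqref{heat} with $p=q=\infty$ to
$v_t=\partial^\beta G_t*f$ and to $\nabla_xv_t$, and get
\[
  \|v_t(x)-v_t(x')\|
  \le c\,t^{-\frac{|\beta|}2}\min\big\{1,\,t^{-\frac12}|x-x'|\big\}
  \le c\,t^{-\frac{|\beta|+\alpha}2}\,|x-x'|^\alpha .
\]
Because $|\beta|+\alpha<2$, this too is integrable against
$e^{-t}\,dt$. So the right side of \eqref{resolvent} belongs to
$C^\alpha(\R^3;\cH)$. Taking $\chi=1$ on an arbitrarily large ball
completes the proof.
\end{proof}

\begin{remark}\label{rem:every}
One may prefer to define $\rho(x)$ at every point by inserting the
continuous version of $\psi$ \cite{Kato57} into \eqref{rho}. This gives
the representative used above. Indeed, let $\Phi:\R^3\to\cH$ be the
continuous map with $\Phi(z)=\varphi(z,\cdot)$ for almost all $z$, and
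approximate a given $x$ by such points $z_n$. Then $\varphi(z_n,\cdot)$
tends to $\Phi(x)$ in $\cH$ and to $\varphi(x,\cdot)$ pointwise, so the
two limits agree.
\end{remark}

\appendix
\section{An elementary lemma}

The next fact is essentially \cite[Lemma~2.9]{CMP}, and it plays the
same role in \cite{FHHS} as it does here. We include its proof.

\begin{lemma}\label{lem:omega}
Let $0<\alpha\le1$, and let $f$ be a real function on a ball centred at
$0\in\R^3$, with $f(0)=0$ and $|f(x)-f(x')|\le L|x-x'|^\alpha$. Then
$f(x)\,x/|x|$, extended by $0$ at the origin, satisfies the same
H\"older condition with constant $3L$.
\end{lemma}

\begin{proof}
The estimate is clear if one of the two points is $0$. Otherwise let
$\omega=x/|x|$ and $\omega'=x'/|x'|$. The identity
$|x|(\omega-\omega')=x-x'+(|x'|-|x|)\,\omega'$ shows that
\[
  |\omega-\omega'|\le2\min\Big\{1,\frac{|x-x'|}{|x|}\Big\}
  \le2\,\frac{|x-x'|^\alpha}{|x|^\alpha}.
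\]
Since $|f(x)|\le L|x|^\alpha$, it follows that
\[
  |f(x)\omega-f(x')\omega'|
  \le|f(x)|\,|\omega-\omega'|+|f(x)-f(x')|\le3L|x-x'|^\alpha .\qedhere
\]
\end{proof}

\end{document}
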